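# Multi-Agent Submodular Minimization: Why Two Suppliers Can Be Polynomially Harder than One

Claude

*Autonomous unpublished manuscript*

## Abstract

We study *multi-agent submodular minimization*. In this problem, a buyer has to acquire a set from a given family of feasible sets, and may split the purchase among $k$ agents, each with their own monotone submodular cost. The *multi-agent gap* of a family is the factor by which approximability deteriorates when one agent is replaced by several. The largest gap known so far is logarithmic in the number $n$ of elements. The best general upper bound, due to Santiago and Shepherd, is $O(\min\{k,\log^2 n\})$, but it applies only when the single-agent algorithm rounds a convex relaxation. It has remained open whether a comparable bound holds for arbitrary single-agent algorithms, and whether $\log^2 n$ can be lowered to $\log n$. In this paper, we answer both questions. Our main result is that the gap can be *polynomial*, already with two agents. For every fixed $k\ge2$, we construct families on which one agent admits a polynomial-time $O(n^{1/k^2})$-approximation, while no algorithm making polynomially many value queries achieves a factor $o(n^{1/k}/\log^3 n)$ with $k$ agents. Thus, a factor $\alpha$ can degrade to $\alpha^k$, up to logarithms. With about $\sqrt{\log n}$ agents, a factor $O(\sqrt{\log n})$ degrades to $2^{\Omega(\sqrt{\log n})}$. These bounds are unconditional, and they rule out every black-box reduction with polylogarithmic loss. Then, we turn to positive results. We show that a relaxation with integrality gap $\alpha$ yields an $\alpha(1+\ln n)$-approximation for any number of agents, which is tight. Finally, we prove that over matroids the gap is $O(\log n)$ no matter how the single-agent algorithm works.

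## 1 Introduction

Many procurement problems ask a buyer to assemble a combinatorial structure from elements that become cheaper when they are bought together. Such economies of scale are commonly modeled by *monotone submodular* costs. When several suppliers (*agents*) compete, the buyer has to choose both what to buy and from whom.

A standard example is a firm that needs a network connecting its offices. Each carrier quotes a price for every bundle of links, with discounts on large bundles. The firm selects a spanning tree, divides its links among the carriers, and pays each of them for their share.

Goel et al. [7] introduced this model and studied it for vertex covers, spanning trees, perfect matchings, and paths. In each case, having many agents costs at most a logarithmic factor in approximability. Santiago and Shepherd [16] called this loss the *multi-agent gap* and set out to bound it for an arbitrary family of feasible sets. They proved that an $\alpha$-approximation for one agent extends to an $O(\alpha\min\{k,\log^2n\})$-approximation for $k$ agents, *provided that* it is obtained by rounding a natural convex relaxation. Their work leaves two questions open.

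1. Can the reduction be made *black-box*? That is, is the gap polylogarithmic for every single-agent algorithm?
2. When the relaxation is available, can $\log^2 n$ be replaced by $\log n$?

In this paper, we show that the answer to the first question is no, by a polynomial margin, and that the answer to the second is yes.

### 1.1 Original Contributions

After introducing the problem in Section 2, we give two tools in Section 3. The first is an inequality for submodular functions on a $k$-dimensional grid of side $N$. If every axis-parallel hyperplane costs at most $1$, then some diagonal costs $O(kN^{1/k})$. This fails when $k$ agents share the grid: each of them can make the hyperplanes of one direction cheap, while every diagonal costs $N$. The second tool is the standard way of hiding a cheap set from value queries.

In Section 4, we turn this difference into our main result. We design families whose feasible sets are either large parts of diagonals or unions of a few hyperplanes indexed by a codeword. A single agent always offers the buyer a way out. If almost all hyperplanes are cheap, then so is a diagonal. Otherwise, the expensive hyperplanes eliminate all but polynomially many codewords, and these can be listed efficiently. Several agents can block both options at once. We obtain the following separations.

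| Number of agents | Achievable with one agent | Necessary with $k$ agents |
|---|---|---|
| $k=2$ | $O(n^{1/4})$ | $\Omega(n^{1/2}/\log^3 n)$ |
| any fixed $k\ge 2$ | $O(n^{1/k^2})$ | $\Omega(n^{1/k}/\log^3 n)$ |
| $k\approx\sqrt{\log n}$ | $O(\sqrt{\log n})$ | $\Omega(2^{\sqrt{\log n}}/\log^3 n)$ |

The upper bounds are attained in polynomial time. The lower bounds apply to randomized algorithms with unlimited computation and polynomially many queries. We also show that a polynomial gap persists for simple, explicitly given costs, unless $\mathsf{NP}\subseteq\mathsf{BPP}$.

In Section 5, we answer the second question, by giving an $\alpha(1+\ln n)$-approximation whenever a relaxation has integrality gap $\alpha$.

Finally, in Section 6, we show that the first question does have a positive answer for the bases of a matroid. Here the gap is $O(\log n)$ even when the relaxation is much weaker than the best single-agent algorithm.

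Our separating families are built for the purpose. We do not prove that $\alpha^k$ is the worst possible degradation, and we do not address the corresponding black-box question for maximization.

### 1.2 Related Works

We now review the results closest to ours, together with the ideas that we borrow.

**Works on Submodular Minimization with a Single Agent.** Constraints as simple as a cardinality bound lead to polynomial inapproximability in the value-oracle model [7, 12, 17]. These lower bounds hide a random cheap set inside a uniform matroid, following Goemans et al. [8] and Svitkina and Fleischer [17]. Our Lemma 3 is this argument. On the positive side, hitting a collection of sets of size at most $b$ admits a $b$-approximation [12, 13], which we use as a subroutine.

**Works on Submodular Minimization with Multiple Agents.** When all the elements have to be bought, the best factor is $\Theta(\log n)$ [1, 18], and our Lemma 6 is the usual greedy analysis for this case. Goel et al. [7] show that, for vertex covers, a factor $2$ with one agent becomes $\Theta(\log n)$ with many. To our knowledge, no larger gap was known for any family. Besides their general bound, Santiago and Shepherd [16] obtain a logarithmic gap for families with bounded blockers and for crossing families. Our Theorem 4 rests on the observation that a small integrality gap already forces the threshold-rounding property that bounded blockers enjoy.

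**Works on Costs that Are Far from Submodular.** Immorlica et al. [11] prove polynomial lower bounds on cross-monotonic cost sharing for vertex cover, by averaging over the edges of a star. The two-dimensional case of our Lemma 1 is essentially their argument, and we iterate it to reach higher dimensions. Böhm et al. [2] show that Steiner tree and facility location costs cannot be approximated by submodular functions within a constant factor. Results of this kind exclude the use of a submodular surrogate, but not other algorithms. To separate the two problems, we need a family that is easy for *every* submodular cost. We obtain it through list recovery [10], applied to a random tree code.

## 2 The Multi-Agent Submodular Minimization Problem

Let $E$ be a set of $n$ *elements*. A *cost function* is a map $f:2^E\to\mathbb Q_{\ge0}$ that is monotone, submodular, and satisfies $f(\varnothing)=0$. We write $f(S\mid T):=f(S\cup T)-f(T)$. This marginal cost is nonincreasing in $T$ and subadditive in $S$. We let $[k]:=\{1,\dots,k\}$, and $\log$ denotes the base-two logarithm.

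### 2.1 Allocations and the Buyer's Optimization Problem

Let $\mathcal F\subseteq 2^E$ be a nonempty family of *feasible sets*. Since costs are monotone, we assume w.l.o.g. that supersets of feasible sets are feasible. An *allocation* is a tuple $(S_1,\dots,S_k)$ of disjoint sets whose union is feasible.

**Definition 1 (Buyer's Optimization Problem).** Given $\mathcal F$ and cost functions $f_1,\dots,f_k$, the *$k$-agent problem* asks for an allocation minimizing $\sum_{i\in[k]}f_i(S_i)$. We denote the minimum by $\mathrm{OPT}$. The case $k=1$ is the *single-agent problem*.

An allocation is a *$\rho$-approximation* if its cost is at most $\rho\cdot\mathrm{OPT}$. Randomized algorithms are required to return one with probability at least $2/3$.

### 2.2 On the Access to Costs

Costs are accessed through *value queries*, whose answers have polynomial bit length. A *black-box reduction* solves the $k$-agent problem by running a given single-agent algorithm on cost functions of its own choice, and makes polynomially many queries to $f_1,\dots,f_k$ overall. A query lower bound for the $k$-agent problem therefore applies to every such reduction.

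The *Lovász extension* of $f$ is
$$\hat f(x):=\int_0^\infty f(\{e:x_e\ge t\})\,dt,\qquad x\in\mathbb R^E_{\ge0}.$$
It is convex and piecewise linear, and its subgradients can be computed with $n$ queries [14]. Hence, sums of Lovász extensions of cost functions can be minimized in polynomial time over any rational polyhedron in the nonnegative orthant that has a polynomial-time separation oracle [9].

## 3 Preliminary Technical Results on Submodular Costs

This section collects the two tools behind our separation. Section 3.1 shows what a single cost function cannot do, and Section 3.2 shows what value queries cannot detect. All the proofs are in the appendices.

### 3.1 Cheap Hyperplanes Force a Cheap Diagonal

Let $K$ be a finite field with $N$ elements, and let $G:=K^k$ be the *grid*. For $i\in[k]$, $a\in K$, and $x\in G$, we define the *hyperplane* and the *diagonal*
$$H_{i,a}:=\{y\in G:y_i=a\},\qquad D_x:=\{x+t\mathbf 1:t\in K\},$$
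where $\mathbf 1=(1,\dots,1)$. Two distinct points of a diagonal differ in every coordinate.

Suppose that each hyperplane costs at most $\tau$, and buy $d$ random hyperplanes of the first direction. Every hyperplane of the second direction then contains $d$ random slices that are already paid for, so one more slice has expected marginal cost at most $\tau/d$. At this price we can afford $d^2$ slices, which lowers the cost of the next level to $\tau/d^2$, and so on. Formally:

**Lemma 1.** *Let $f$ be a cost function on a superset of $G$, and let $A\subseteq K$ be nonempty. Suppose that $f(H_{i,a})\le\tau$ for all $i\in[k]$ and $a\in A$. For every integer $d\ge1$, there is a random set $W\subseteq G$ such that*
$$\mathbb E[f(W)]\le(k-1)d\tau\qquad\text{and}\qquad\mathbb E[f(\{y\}\mid W)]\le\frac{\tau}{d^{k-1}},$$
*where $y$ is uniform on $A^k$ and independent of $W$.*

Choosing $d\approx N^{1/k}$ balances the cost of $W$ against that of $N$ further points.

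**Lemma 2.** *Under the hypotheses of Lemma 1, some $x\in G$ satisfies $f(D_x\cap A^k)\le2kN^{1/k}\tau$.*

### 3.2 Hiding a Cheap Set

Given $\Lambda\subseteq E$, integers $1\le\beta\le\Delta$, and $R\subseteq\Lambda$, let
$$u(S):=\min\{|S\cap\Lambda|,\Delta\},\qquad u_R(S):=\min\bigl\{|(S\cap\Lambda)\setminus R|+\min\{|S\cap R|,\beta-1\},\ \Delta\bigr\}.$$
Both are matroid rank functions, and hence cost functions. Moreover, $u_R(R)\le\beta-1$. The following lemma adapts [8, 17].

**Lemma 3.** *Let $R\subseteq\Lambda$ be random, with $\Pr[T\subseteq R]\le p^\beta$ for every $T\subseteq\Lambda$ of size $\beta$. If an algorithm makes at most $Q$ queries to $u_R$ and outputs a set $S$, then*
$$\Pr[u_R(S)\ne u(S)]\le(Q+1)\frac{(p\Delta)^\beta}{\beta!}.$$

## 4 Multi-Agent Problems with Arbitrary Feasible Sets

This section contains our main result. First, in Section 4.1, we define the families. Then, Section 4.2 shows that they are hard for $k$ agents, and Section 4.3 shows that they are much easier for one.

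### 4.1 Grid Families

Fix integers $\nu\ge4$, $2\le k\le\nu$, and $L\ge1$. Let $N:=2^\nu$, let $K$ be the field with $N$ elements, and let $G:=K^k$. Let $b$ be the least power of two with $b\ge\nu+2$, and set $r:=N/b$. Notice that $b\le2\nu+2\le\frac52\nu$.

A *seed* consists of:

- partitions $\Pi_1,\dots,\Pi_N$ of $K$, each into $r$ *blocks* of size $b$;
- a map $h$ from the nonempty binary strings of length at most $L$ to $K^{6k}$.

For such a string $w$, let $\Gamma(w)\subseteq K$ be the set of all entries of the vectors $h(w')$, where $w'$ ranges over the nonempty prefixes of $w$, including $w$ itself. Thus, $|\Gamma(w)|\le6kL$.

**Definition 2 (Good seed).** A seed is *good* if it satisfies the following two conditions.

- **(G1)** For every $U\subseteq K$ with $|U|\le N/2$, some $\Pi_j$ has no block contained in $U$.
- **(G2)** For every $A\subseteq K$ with $|A|\le(1-\frac1{2k})N$, fewer than $N$ strings $w$ satisfy $\Gamma(w)\subseteq A$.

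Intuitively, (G1) lets the buyer avoid any half of a diagonal, while (G2) says that forbidding a small fraction of $K$ eliminates almost all strings.

**Lemma 4.** *In time polynomial in $N$ and $L$, one can sample a seed that is good with probability at least $1-2^{1-N}$ and whose map $h$ can be evaluated in polynomial time.*

For $a\in K$, we call $C_a:=H_{1,a}\cup\dots\cup H_{k,a}$ a *cross*.

**Definition 3 (Grid family).** Fix a seed, a set $Y$ disjoint from $G$, a set $Z\subseteq\{0,1\}^L$, and a subset $Y_z\subseteq Y$ for each $z\in Z$. The corresponding *grid family* has ground set $E:=G\cup Y$. A set is feasible if it contains one of the following:

1. a *diagonal set*, which is specified by $x\in G$, $j\in[N]$, and an element $t_B$ of each block $B\in\Pi_j$, and equals $\{x+t_B\mathbf 1:B\in\Pi_j\}$;
2. a *code set* $R_z:=Y_z\cup\bigcup_{a\in\Gamma(z)}C_a$, with $z\in Z$.

We require that $L\le n$, and that $h$, membership in $Z$, and the sets $Y_z$ be computable in time polynomial in $n$.

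### 4.2 Inapproximability Results

We let agent $i$ charge one unit for each hyperplane of direction $i$ that the purchase touches. Formally, we define the cost functions
$$\ell_i(S):=|\{x_i:x\in S\cap G\}|.$$
Under these costs, every cross is cheap and every diagonal set is expensive.

**Lemma 5.** *If the union of $S_1,\dots,S_k$ contains a diagonal set, then $\sum_i\ell_i(S_i)\ge r$. For every $z\in Z$, the set $R_z\cap G$ has a partition with $\sum_i\ell_i(S_i)\le6k^2L$.*

The buyer thus has to find a good code set, and the costs of the crosses give no hint about where it is. We use the elements of $Y$ to make exactly one hidden code set cheap.

**Theorem 1.** *Let $1\le\beta\le N$ be an integer and $L=\beta\nu$. For every seed, there are a grid family on $n=N^k+N^2$ elements and a distribution over cost functions $f_1,\dots,f_k$ with the following property. An algorithm making at most $Q$ value queries returns a $\frac{N}{18k^2\beta\nu^2}$-approximation with probability at most $(Q+1)/\beta!$. This holds even if the algorithm knows the family and has unlimited computational power.*

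The difficulty does not depend on the oracle model, since the good string can also be hidden computationally.

**Theorem 2.** *Fix $k\ge2$ and $\epsilon>0$. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no polynomial-time algorithm gives an $n^{1/k-\epsilon}$-approximation for the $k$-agent problem on grid families with good seeds, even when the costs are $\ell_1,\dots,\ell_k$.*

### 4.3 A Polynomial-time Algorithm for a Single Agent

Next, we show that no single cost function can reproduce this behavior. The algorithm guesses the cost $\tau$ of the most expensive cross in an optimal code set, and then checks how many crosses cost at most $\tau$.

**Algorithm 1.** On input a grid family and a cost function $f$:

1. For every $x\in G$ and $j\in[N]$, compute a set that contains a diagonal set specified by $x$ and $j$, and that costs at most $b$ times the cheapest such diagonal set. Record it.
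2. For every $\tau\in\{f(C_a):a\in K\}$, let $A:=\{a\in K:f(C_a)\le\tau\}$.
   - (a) If $|A|\le(1-\frac1{2k})N$, list all $z\in Z$ with $\Gamma(z)\subseteq A$, and record their code sets.
   - (b) Otherwise, record $D_x\cap A^k$ for every $x\in G$.
3. Return the cheapest recorded set.

In case (a), condition (G2) keeps the list short. In case (b), condition (G1) makes the recorded sets feasible, and Lemma 2 makes one of them cheap.

**Theorem 3.** *On every grid family with a good seed, Algorithm 1 is a deterministic $2kN^{1/k}$-approximation for the single-agent problem. Its running time is bounded by a polynomial in $n$ that does not depend on $k$.*

Combining Theorems 1 and 3 yields the announced separations.

**Corollary 1.** *For every fixed $k\ge2$ and infinitely many $n$, there is a family on $n$ elements such that:*

1. *the single-agent problem admits a polynomial-time $O(n^{1/k^2})$-approximation;*
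2. *for a constant $c>0$, every $(c\,n^{1/k}/\log^3n)$-approximation for the $k$-agent problem needs $n^{\Omega(\log\log n)}$ queries.*

*With $k\le\sqrt{\log n}$ agents, the same holds with the factors $4\sqrt{\log n}$ and $c\,2^{\sqrt{\log n}}/\log^3n$, respectively.*

**Corollary 2.** *For every fixed $k\ge2$ and $\epsilon>0$, no black-box reduction turns every single-agent $\alpha$-approximation into an $\alpha^{k-\epsilon}(\log n)^{O(1)}$-approximation for $k$ agents. If $k$ is part of the input, no black-box reduction achieves a factor polynomial in $\alpha$, $k$, and $\log n$.*

## 5 Multi-Agent Problems with a Small Integrality Gap

We now move to the setting of Santiago and Shepherd [16]. A *relaxation* of $\mathcal F$ is a rational polyhedron $P\subseteq\mathbb R^E_{\ge0}$ that has a polynomial-time separation oracle and contains the indicator vector of every minimal feasible set. It has *integrality gap at most $\alpha$* if
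$$\min_{S\in\mathcal F}f(S)\le\alpha\hat f(x)\qquad\text{for every cost function }f\text{ and every }x\in P.$$
Any $\alpha$-approximation that is analyzed against $\min_{x\in P}\hat f(x)$ certifies this property. The corresponding multi-agent program [1, 16] is
$$\min\Bigl\{\sum_{i\in[k]}\hat f_i(y_i)\ :\ y_1,\dots,y_k\in\mathbb R^E_{\ge0},\ \ \sum_{i\in[k]}y_i\in P\Bigr\}.\tag{1}$$
It is solvable in polynomial time, and its value is at most $\mathrm{OPT}$. As a first step, we recall that elements with a large fractional value can be bought greedily.

**Lemma 6.** *Let $y_1,\dots,y_k\in\mathbb R^E_{\ge0}$, $x=\sum_iy_i$, and $\theta>0$. In polynomial time, the set $\{e:x_e\ge\theta\}$ can be divided among the agents at total cost at most $\frac{1+\ln n}{\theta}\sum_i\hat f_i(y_i)$.*

The second step is that these elements already form a feasible set.

**Lemma 7.** *If $P$ has integrality gap at most $\alpha$, then $\{e:x_e\ge1/\alpha\}\in\mathcal F$ for every $x\in P$.*

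**Theorem 4.** *Given a relaxation with integrality gap at most $\alpha$, the $k$-agent problem admits a deterministic polynomial-time $\alpha(1+\ln n)$-approximation, for every $k$.*

The logarithm cannot be removed. For $\mathcal F=\{E\}$ we have $\alpha=1$, while the multi-agent problem includes set cover [18], which is $\mathsf{NP}$-hard to approximate within $(1-\epsilon)\ln n$ [4].

## 6 Multi-Agent Problems over Matroids

In this last section, $\mathcal F$ consists of the spanning sets of a matroid with rank function $\mathrm{rk}$, given by an independence oracle. Theorem 4 can be very weak here. For the uniform matroid of rank one, the single-agent problem is trivial, but the base polytope has integrality gap $n$.

Nevertheless, the mere *existence* of a good single-agent algorithm constrains the matroid. If the elements with a large fractional value were far from spanning, one could hide a cheap base among the remaining elements. We use the following property of swap rounding [3]: for every $x$ in the base polytope, there is a random base $B$ with $\Pr[T\subseteq B]\le\prod_{e\in T}x_e$ for all $T\subseteq E$. Below, $\mathrm e$ denotes Euler's number.

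**Lemma 8.** *Suppose that the single-agent problem over a matroid admits an $\alpha$-approximation with $Q$ queries. Then, every $x$ in the base polytope satisfies*
$$\mathrm{rk}(E)-\mathrm{rk}\Bigl(\Bigl\{e:x_e\ge\frac1{2\mathrm e\alpha}\Bigr\}\Bigr)\le\alpha\log(2Q+2).$$

The buyer can therefore purchase the large elements through Lemma 6, and the few missing ones individually.

**Theorem 5.** *There is a deterministic polynomial-time algorithm for the $k$-agent problem over matroids with the following guarantee. If the single-agent problem over the given matroid admits an $\alpha$-approximation with $Q$ queries, then the algorithm has approximation factor at most*
$$2\mathrm e\,\alpha(1+\ln n)+\alpha\log(2Q+2).$$
*In particular, the factor is $O(\alpha\log n)$ when $Q$ is polynomial in $n$.*

The algorithm neither knows $\alpha$ nor calls the single-agent algorithm. The logarithm is again necessary, since $\mathcal F=\{E\}$ is the family of spanning sets of the free matroid.

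## A Proofs Omitted from Section 3

**Proof of Lemma 1.** For $j\in[k]$ and $v\in A^j$, let $X(v)$ be the set of points of $G$ whose first $j$ coordinates equal $v$. We construct random sets $W_1,\dots,W_k$ such that
$$\mathbb E[f(W_j)]\le(j-1)d\tau\qquad\text{and}\qquad\mathbb E[f(X(v)\mid W_j)]\le\frac{\tau}{d^{j-1}},\tag{2}$$
where $v$ is uniform on $A^j$ and independent of $W_j$. For $j=k$, the set $X(v)$ is the single point $v$, so $W:=W_k$ proves the lemma.

For $j=1$, take $W_1:=\varnothing$. Then (2) holds because $X(a)=H_{1,a}$.

Now suppose that $W_j$ satisfies (2) for some $j<k$. Let $m:=d^j$, and draw $v_1,\dots,v_{m+1}$ uniformly from $A^j$, independently of each other and of $W_j$. Define
$$W_{j+1}:=W_j\cup X(v_1)\cup\dots\cup X(v_m).$$
By subadditivity of marginal costs,
$$\mathbb E[f(W_{j+1})]\le\mathbb E[f(W_j)]+m\cdot\frac{\tau}{d^{j-1}}\le jd\tau.$$

To prove the second inequality, fix $a\in A$. For $s\in[m+1]$, let
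$$X_s:=X(v_s)\cap H_{j+1,a}=X((v_s,a)),\qquad\mu_s:=\mathbb E[f(X_s\mid X_1\cup\dots\cup X_{s-1})].$$
The sets $X_s$ are independent and identically distributed. By submodularity,
$$\mu_{s+1}\le\mathbb E[f(X_{s+1}\mid X_2\cup\dots\cup X_s)]=\mu_s.$$
Moreover, all the $X_s$ lie in $H_{j+1,a}$, so
$$\mu_1+\dots+\mu_{m+1}=\mathbb E[f(X_1\cup\dots\cup X_{m+1})]\le\tau.$$
Hence, $\mu_{m+1}\le\tau/(m+1)$. Since $X_1\cup\dots\cup X_m\subseteq W_{j+1}$, we get
$$\mathbb E[f(X_{m+1}\mid W_{j+1})]\le\mu_{m+1}\le\frac{\tau}{d^j}.$$
The vector $v_{m+1}$ is independent of $W_{j+1}$. Averaging over $a\in A$ therefore gives (2) for $j+1$. ∎

**Proof of Lemma 2.** Apply Lemma 1 with $d:=\lceil N^{1/k}\rceil$, and draw $x$ uniformly from $G$, independently of $W$. Each point $y\in G$ belongs to $D_x$ with probability $N^{1-k}$. Thus,
$$\begin{aligned}\mathbb E[f(D_x\cap A^k)]&\le\mathbb E[f(W)]+N^{1-k}\sum_{y\in A^k}\mathbb E[f(\{y\}\mid W)]\\&\le(k-1)d\tau+N^{1-k}|A|^k\frac{\tau}{d^{k-1}}\\&\le kd\tau,\end{aligned}$$
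where the last step uses $|A|\le N\le d^k$. Since $d\le2N^{1/k}$, some $x$ satisfies the claimed bound. ∎

**Proof of Lemma 3.** Fix a set $S$, and fix a subset $S'\subseteq S\cap\Lambda$ of size $u(S)\le\Delta$. If $u_R(S)\ne u(S)$, then the definitions give
$$|(S\cap\Lambda)\setminus R|+\beta-1<u(S).$$
Consequently, $|S'\cap R|\ge u(S)-|(S\cap\Lambda)\setminus R|\ge\beta$. By a union bound over the $\beta$-subsets of $S'$, this has probability at most $\binom\Delta\beta p^\beta\le(p\Delta)^\beta/\beta!$.

Now fix the random bits of the algorithm, and answer its queries according to $u$. Its first $Q$ queries and its output, if any, form at most $Q+1$ sets that do not depend on $R$. Except with probability $(Q+1)(p\Delta)^\beta/\beta!$, the functions $u$ and $u_R$ agree on all of them. In that case, the run on $u_R$ is identical, and its output $S$ satisfies $u_R(S)=u(S)$. Averaging over the random bits completes the proof. ∎

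## B Proofs Omitted from Section 4

**Proof of Lemma 4.** We treat the two conditions separately.

*Condition (G1).* Choose $\Pi_1,\dots,\Pi_N$ independently and uniformly, and fix $U$ with $|U|\le N/2$. A uniform $b$-subset of $K$ lies in $U$ with probability at most $2^{-b}$. Hence, a given partition has a block inside $U$ with probability at most $r2^{-b}\le N2^{-\nu-2}=1/4$. All $N$ partitions have one with probability at most $4^{-N}$. A union bound over the at most $2^N$ sets $U$ shows that (G1) fails with probability at most $2^{-N}$.

*Condition (G2).* Let $m:=\max\{L+1,6k\nu\}$. The field with $2^m$ elements can be constructed in polynomial time [15]. Encode the strings of length at most $L$ as distinct elements of this field, and draw a uniform polynomial of degree less than $N$ over it. Let $h(w)$ consist of the first $6k\nu$ bits of its value at $w$, read as $6k$ elements of $K$. The vectors $h(w)$ are then uniform on $K^{6k}$ and $N$-wise independent [6].

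Fix $A$ with $|A|\le(1-\frac1{2k})N$, and say that $w$ *survives* if $\Gamma(w)\subseteq A$. Every nonempty prefix of a survivor also survives. So, if at least $N$ strings survive, then $N$ shortest survivors, together with the empty string, form a binary tree with $N+1$ nodes. The number of such trees is the $(N+1)$-th Catalan number, which is at most $4^N$.

For a fixed tree, the probability that $h(w)\in A^{6k}$ at all its $N$ non-root nodes is at most
$$\Bigl(1-\frac1{2k}\Bigr)^{6kN}\le\mathrm e^{-3N}\le16^{-N}.$$
A union bound over the trees and the sets $A$ shows that (G2) fails with probability at most $2^N\cdot4^N\cdot16^{-N}=2^{-N}$. ∎

**Proof of Lemma 5.** A diagonal set has $r$ points, any two of which differ in every coordinate. Thus, $\ell_i(S_i)$ is at least the number of these points that lie in $S_i$. Summing over $i$ gives the first claim.

Every point $x\in R_z\cap G$ has a coordinate $i$ with $x_i\in\Gamma(z)$. Assign $x$ to one such agent $i$. Then $\ell_i(S_i)\le|\Gamma(z)|\le6kL$ for every $i$, which gives the second claim. ∎

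**Proof of Theorem 3.** We first verify feasibility and running time, and then the approximation factor.

*Step 1.* Fix $x$ and $j$. We need a cheap set that meets each of the $r$ sets $\{x+t\mathbf 1:t\in B\}$, for $B\in\Pi_j$. Following [12], minimize $\hat f(y)$ over the vectors $y\ge0$ whose entries sum to at least $1$ on each of these sets, and take $S:=\{e:y_e\ge1/b\}$. Each of the $r$ sets has $b$ elements, so $S$ meets all of them. Moreover, $\hat f(y)\ge f(S)/b$, and $\hat f(y)$ is at most the cost of any diagonal set specified by $x$ and $j$. There are $N^{k+1}\le n^2$ pairs $(x,j)$.

*Step 2(a).* Explore the binary tree of strings from its root, and extend a string $w$ only if $\Gamma(w)\subseteq A$. Since $\Gamma$ grows along every branch, this finds all strings with $\Gamma(w)\subseteq A$. By (G2), there are fewer than $N$ of them, so at most $2N$ strings are examined.

*Step 2(b).* Fix $x$, and let $U:=\{t\in K:x+t\mathbf 1\notin A^k\}$. Each coordinate excludes exactly $N-|A|$ values of $t$. Thus, $|U|\le k(N-|A|)<N/2$. By (G1), some $\Pi_j$ has an element outside $U$ in each of its blocks. Therefore, $D_x\cap A^k$ contains a diagonal set and is feasible.

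*Approximation factor.* By monotonicity, some optimal set is either a diagonal set or a code set.

If it is a diagonal set, then Step 1 records a set of cost at most $b\cdot\mathrm{OPT}$. This suffices, because $kN^{1/k}\ge\mathrm e\ln N$ and so $b\le\frac52\nu\le2\mathrm e\ln N\le2kN^{1/k}$.

Suppose instead that it is a code set $R_z$, and consider the iteration with $\tau=\max_{a\in\Gamma(z)}f(C_a)$. These crosses lie in $R_z$, so $\tau\le\mathrm{OPT}$. By the choice of $\tau$, we also have $\Gamma(z)\subseteq A$. In case (a), the algorithm records $R_z$ itself. In case (b), we have $f(H_{i,a})\le f(C_a)\le\tau$ for all $i\in[k]$ and $a\in A$. By Lemma 2, one of the recorded sets then costs at most $2kN^{1/k}\tau\le2kN^{1/k}\,\mathrm{OPT}$. ∎

**Proof of Corollary 1.** Let $\beta:=k\nu$, which satisfies $\beta\le\nu^2\le N$. Take a good seed, which exists by Lemma 4, and the family of Theorem 1. We have $N^k\le n\le2N^k$, and hence $\log n-1\le\beta\le\log n$.

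By Theorem 3, the single-agent problem admits a polynomial-time $2kN^{1/k}$-approximation. By Theorem 1, a $k$-agent algorithm with factor
$$\frac{N}{18\log^3n}\le\frac{N}{18k^3\nu^3}$$
needs at least $\frac23\beta!-1=n^{\Omega(\log\log n)}$ queries.

For fixed $k$, we have $N=\Theta(n^{1/k})$, which gives the first statement. For $k=\nu$, we have $\nu^2\le\log n\le\nu^2+1$. Thus, $2kN^{1/k}=4\nu\le4\sqrt{\log n}$ and $N\ge2^{\sqrt{\log n}-1}$, which gives the second. ∎

**Proof of Corollary 2.** Apply the reduction to Algorithm 1 on the families of Corollary 1. The result is a $k$-agent algorithm making polynomially many queries. For fixed $k$, its factor would be $n^{1/k-\epsilon/k^2}(\log n)^{O(1)}$. For $k=\nu$, its factor would be $(\log n)^{O(1)}$. Both contradict Corollary 1 when $n$ is large. ∎

## C Proof of Theorem 1

**Construction.** Let $Y$ be a copy of $K\times K$ disjoint from $G$, and let $Z:=\{0,1\}^L$. Since $L=\beta\nu$, each $z\in Z$ can be read as the $\beta$ coefficients of a polynomial $q_z$ over $K$ of degree less than $\beta$. As in the designs of Nisan and Wigderson [5], let
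$$Y_z:=\{(t,q_z(t)):t\in K\}.$$
This defines a grid family with $n=N^k+N^2$ elements.

Take the functions $u$ and $u_R$ of Section 3.2 with $\Lambda:=Y$ and $\Delta:=N$. Draw $z^*$ uniformly from $Z$, let $R:=Y_{z^*}$, and define
$$f_1:=\ell_1+u_R,\qquad f_i:=\ell_i+u\quad\text{for }i=2,\dots,k.$$

**Completeness.** Divide $R_{z^*}\cap G$ among the agents as in Lemma 5, and give $Y_{z^*}$ to agent 1. This allocation shows that
$$\mathrm{OPT}\le6k^2L+\beta-1\le7k^2\beta\nu.$$
Consequently, every $\frac N{18k^2\beta\nu^2}$-approximation has cost at most
$$\frac{7N}{18\nu}<\frac{2N}{5\nu}\le\frac Nb=r.$$

**Soundness.** We first show that every allocation $(S_1,\dots,S_k)$ with $u_R(S_1)=u(S_1)$ costs at least $r$. The cost of such an allocation equals
$$\sum_i\ell_i(S_i)+\sum_iu(S_i).$$
If its union contains a diagonal set, then the first sum is at least $r$ by Lemma 5. Otherwise, its union contains a code set, and hence some $Y_z$. By subadditivity, the second sum is then at least $u(Y_z)=N\ge r$.

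It remains to bound the probability that $u_R(S_1)\ne u(S_1)$. Let $T\subseteq Y$ have size $\beta$. If two points of $T$ share their first coordinate, then $T\not\subseteq R$. Otherwise, by polynomial interpolation, $\Pr[T\subseteq R]=N^{-\beta}$. Thus, Lemma 3 applies with $p=1/N$.

The only part of the instance that depends on $z^*$ is $u_R$, and each query to $f_1$ amounts to one query to $u_R$. Since $p\Delta=1$, Lemma 3 gives
$$\Pr[u_R(S_1)\ne u(S_1)]\le\frac{Q+1}{\beta!}.$$
Outside this event, any allocation returned by the algorithm costs at least $r$, and so it is not a $\frac N{18k^2\beta\nu^2}$-approximation. ∎

## D Proof of Theorem 2

We reduce from 3-SAT. Suppose that a polynomial-time $n^{1/k-\epsilon}$-approximation exists.

**Construction.** Let $\varphi$ be a formula with $L$ variables. Choose $N=2^\nu$ polynomially large in the size of $\varphi$, such that $N$ exceeds this size, $\nu\ge\max\{4,k\}$, and $N^{k\epsilon}>15k^2L\nu$. Sample a seed as in Lemma 4. Let $Y:=\varnothing$, and let $Z$ be the set of satisfying assignments of $\varphi$. The resulting grid family has $n=N^k$ elements. Let the costs be $\ell_1,\dots,\ell_k$.

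**Completeness.** If $\varphi$ is satisfiable, then $\mathrm{OPT}\le6k^2L$ by Lemma 5. Hence, an $n^{1/k-\epsilon}$-approximation costs at most
$$6k^2L\cdot N^{1-k\epsilon}<\frac{2N}{5\nu}\le r.$$

**Soundness.** If $\varphi$ is unsatisfiable, then there are no code sets. By Lemma 5, every allocation costs at least $r$.

The seed is good with probability at least $1-2^{1-N}$. Comparing the cost of the returned allocation with $r$ therefore decides the satisfiability of $\varphi$ in polynomial time, with error probability bounded away from $1/2$. ∎

## E Proofs Omitted from Section 5

**Proof of Lemma 6.** Let $V:=\sum_i\hat f_i(y_i)$, and let $U\subseteq\{e:x_e\ge\theta\}$ be the set of elements that are not yet assigned. While $U\ne\varnothing$, consider the sets
$$T_{i,t}:=\{e\in U:y_{i,e}\ge t\},\qquad i\in[k],\ t>0.$$
There are at most $kn$ distinct pairs $(i,T_{i,t})$ with $T_{i,t}\ne\varnothing$, and there is at least one. Pick a pair that minimizes the ratio $\lambda=f_i(T_{i,t})/|T_{i,t}|$, and assign $T_{i,t}$ to agent $i$. By monotonicity,
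$$V\ge\sum_i\int_0^\infty f_i(T_{i,t})\,dt\ge\lambda\sum_i\int_0^\infty|T_{i,t}|\,dt=\lambda\sum_{e\in U}x_e\ge\lambda\theta|U|.$$
Thus, each element assigned in this step is charged at most $V/(\theta|U|)$. By subadditivity, the total cost is at most
$$\frac V\theta\Bigl(1+\frac12+\dots+\frac1n\Bigr)\le\frac{1+\ln n}{\theta}\,V.\qquad∎$$

**Proof of Lemma 7.** Let $H:=\{e:x_e\ge1/\alpha\}$. Define $f(S):=0$ if $S\subseteq H$, and $f(S):=1$ otherwise. This is a cost function, and $\hat f(x)=\max_{e\notin H}x_e<1/\alpha$, where the maximum over the empty set is $0$. By the bound on the integrality gap, some feasible set has cost less than $1$. That set is contained in $H$, so $H$ is feasible. ∎

**Proof of Theorem 4.** Solve Program (1), and apply Lemma 6 to its solution with $\theta=1/\alpha$. By Lemma 7, the assigned elements form a feasible set. Their cost is at most $\alpha(1+\ln n)$ times the value of (1), which is at most $\mathrm{OPT}$. ∎

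## F Proofs Omitted from Section 6

**Proof of Lemma 8.** Let
$$p:=\frac1{2\mathrm e\alpha},\qquad\Lambda:=\{e:x_e<p\},\qquad\Delta:=\mathrm{rk}(E)-\mathrm{rk}(E\setminus\Lambda).$$
We may assume that $\Delta\ge1$. Set $\beta:=\lceil\Delta/\alpha\rceil$, so that $1\le\beta\le\Delta$ and $\alpha(\beta-1)<\Delta\le\alpha\beta$.

Let $B$ be the random base obtained from $x$ by swap rounding, and let $R:=B\cap\Lambda$. Then $\Pr[T\subseteq R]\le p^\beta$ for every $T\subseteq\Lambda$ of size $\beta$. Run the single-agent algorithm on the function $u_R$ of Section 3.2.

Since $u_R(B)\le\beta-1$, with probability at least $2/3$ the algorithm returns a spanning set $S$ with $u_R(S)\le\alpha(\beta-1)<\Delta$. However, every spanning set contains at least $\Delta$ elements of $\Lambda$, so $u(S)=\Delta$. By Lemma 3 and the inequality $\beta!\ge(\beta/\mathrm e)^\beta$,
$$\frac23\le(Q+1)\frac{(p\Delta)^\beta}{\beta!}\le(Q+1)\Bigl(\frac{\mathrm ep\Delta}\beta\Bigr)^\beta\le(Q+1)2^{-\beta}.$$
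Hence, $\beta\le\log(2Q+2)$ and $\Delta\le\alpha\log(2Q+2)$. ∎

**Proof of Theorem 5.** If the matroid has rank zero, the empty allocation is optimal. Otherwise, let $c_e:=\min_if_i(\{e\})$ and $E_\tau:=\{e:c_e\le\tau\}$.

*The algorithm.* For every $\tau\in\{c_e:e\in E\}$ such that $E_\tau$ is spanning, solve Program (1) with $P$ equal to the convex hull of the bases contained in $E_\tau$. This polytope has a polynomial-time separation oracle [9]. Let $y_1,\dots,y_k$ be the solution, and let $x:=\sum_iy_i$. For each of the at most $n+1$ sets of the form $H=\{e:x_e\ge\theta\}$ with $\theta>0$, build an allocation as follows.

1. Divide $H$ among the agents by Lemma 6. The procedure in its proof depends on $\theta$ only through $H$.
2. Extend $H$ to a spanning set by adding $\mathrm{rk}(E)-\mathrm{rk}(H)$ elements of $E_\tau$. Give each added element $e$ to an agent $i$ with $f_i(\{e\})=c_e$.

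Return the cheapest allocation found.

*The analysis.* By monotonicity, some optimal allocation has a base $B^*$ as its union. Consider the iteration with $\tau=\max_{e\in B^*}c_e$. Then $\tau\le\mathrm{OPT}$ and $B^*\subseteq E_\tau$, so the value of Program (1) is at most $\mathrm{OPT}$.

Take $\theta=1/(2\mathrm e\alpha)$. By Lemma 6, dividing $H$ costs at most $2\mathrm e\alpha(1+\ln n)\,\mathrm{OPT}$. The point $x$ lies in the base polytope of the matroid, so Lemma 8 shows that at most $\alpha\log(2Q+2)$ elements are added. By subadditivity, each of them raises the total cost by at most $\tau\le\mathrm{OPT}$. Summing the two contributions gives the claimed factor. ∎
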